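\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\pick}{pick}
\begin{document}

\title{A short proof that finite index extensions preserve treeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen--Tserunyan--Tucker-Drob that Borel treeability of countable Borel equivalence relations passes to finite index extensions.
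We color the edges of the given treeing by $\N^2$, and build a tree on a product of trees in one pass through the colors.
No median graphs, median algebras or structure trees are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this article is an elementary construction that answers the following question.

\begin{question}
\label{question}
How can one build a tree on the vertex set of a finite product of trees, when the factors have no base points and come in no particular order?
\end{question}

In its Borel form, Question~\ref{question} is a version of the \emph{finite index over treeable} problem of Jackson--Kechris--Louveau \cite[6.4(B)]{JKL}.
That problem was recently solved by Chen--Tserunyan--Tucker-Drob \cite{CTT}, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Chen--Tserunyan--Tucker-Drob; Theorem~\ref{thm:main}]
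\label{intro:main}
Let $F \subseteq E$ be countable Borel equivalence relations on a standard Borel space $X$, with $F$ of finite index in $E$.
If $F$ is Borel treeable, then so is $E$.
\end{theorem}

Here an equivalence relation is \defn{Borel treeable} if its classes are the connected components of some acyclic Borel graph, called a \defn{treeing}.
\defn{Finite index} means that each $E$-class is a finite union of $F$-classes.
No bound on their number is assumed.
For applications to strongly treeable groups and to cost, see \cite[\S8]{CTT}.

\subsection{Almost stability and median graphs}

For free actions of virtually free groups, treeability was deduced in \cite[3.4]{JKL} from the Almost Stability Theorem of Dicks--Dunwoody \cite{DD}.
Pichot \cite{Pichot} proposed an analogue of that theorem for equivalence relations as a route to the general problem.
Related ways of splitting Borel graphs along trees were developed in \cite{Tserunyan}, \cite{JS}, \cite{Ishikura}.

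The proof in \cite{CTT} goes through median graphs.
It rests on a theorem of Chen--Poulin--Tao--Tserunyan \cite[3.1]{CPTT}, which finds a spanning tree, in a Borel way, in a median graph whose hyperplanes are finite.
After arranging that the trees within an $E$-class are locally finite and are linked by bijections, \cite{CTT} considers the median subalgebra that the diagonal generates in their product.
This subalgebra is filtered by disjoint unions of median graphs with finite hyperplanes.
At each level of the filtration, \cite[3.1]{CPTT} is then applied both to convex pieces and to a quotient.

We keep the product of trees but generate no subalgebra.
Our main observation is that, after a suitable coloring, it is enough to \emph{project} the given trees into the relevant quotients of pieces of the product.
The projections together cross each hyperplane at most once, so they form a forest for reasons of parity.
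The same property lets us join up the components of this forest in a Borel way.

\subsection{Proof outline}

Fix a treeing $T$ of $F$.
We replace each $E$-class by the product of the $T$-components that it contains; it suffices to find a tree on this product.

\begin{enumerate}
\item
Color the edges of $T$ by the well-ordered set $\N^2$, so that edges of equal color do not interfere with each other (Proposition~\ref{prop:coloring}).

\item
For a color $\alpha$, the edges of color $\le \alpha$ divide the product into \emph{blocks}, and the edges of color $< \alpha$ divide each block into \emph{cells}.
Projecting the factors of a block into the block gives a forest on its cells (Lemma~\ref{lem:labels}).

\item
Two components of this forest have only finitely many closest pairs (Lemma~\ref{lem:closest}).
This allows a Borel extension of the forest to a tree on the cells (Proposition~\ref{prop:blocks}).

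\item
The union of these trees over all colors is the desired treeing (Theorem~\ref{thm:main}).
\end{enumerate}

\subsection{Sources of the argument}

Three ideas come from \cite[\S\S4, 5, 7]{CTT}: working in the product of the trees, realized as a space of finite transversals; exhausting $T$ by subforests on which the different trees are compatible; and building the treeing along the resulting blocks.
The first coordinate of our coloring plays the role of their exhaustion.
The idea of coloring hyperplanes and merging blocks one color at a time comes from the proof of \cite[3.1]{CPTT}, and our second coordinate plays the role of that coloring.
Lemma~\ref{lem:closest} is akin to the finiteness of pseudoprojections in \cite[\S2]{CTT}.
Our bookkeeping by finite symmetric differences is that of almost equality classes, as in \cite{DD}, \cite{Pichot}.

What is new is steps (2) and (3), together with the form of the coloring that makes them work.
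They remove the need for median algebra, end-continuity, links and local finiteness, and no result of \cite{CTT} or \cite{CPTT} is used.
On the other hand, we make choices from the outset, so we do not recover the canonical filtration of \cite[\S4]{CTT}, which is a further result of that paper.

\subsection*{Declaration of AI use}

This article, including its proof, was produced by the language model Claude.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Trees}

We identify a graph with its set of \defn{edges}, which are two-element sets $xy = \{x,y\}$ of vertices.
An isolated vertex counts as a connected component.

For vertices $x,y$ of a tree, let $[x,y]$ be the set of \emph{edges} on the path from $x$ to $y$, i.e., the edges whose removal separates $x$ from $y$.
Then $[x,z] = [x,y] \sd [y,z]$, where $\sd$ denotes symmetric difference.
If $\pi$ is the nearest point projection onto a subtree, then $[\pi(x),\pi(y)] \subseteq [x,y]$.
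Indeed, the edges of $[\pi(x),\pi(y)]$ lie in the subtree, while those of $[x,\pi(x)]$ and $[y,\pi(y)]$ do not.

\subsection{Countable Borel equivalence relations}

We use three standard facts.

\begin{fact}[{Lusin--Novikov; see \cite[18.10, 18.15]{Kechris}}]
\label{fact:LN}
Let $Y,Z$ be standard Borel spaces, and let $R \subseteq Y \times Z$ be Borel with countable sections $R_y$.
Then $Y' := \{y : R_y \ne \emptyset\}$ is Borel, and there are Borel maps $f_n : Y' \to Z$ with $R_y = \{f_n(y) : n \in \N\}$ for all $y \in Y'$.
\end{fact}

In particular, quantifying over a class of a countable Borel equivalence relation preserves Borelness.

\begin{fact}[{Kechris--Miller \cite[proof of 7.3]{KM}}]
\label{fact:KM}
For every countable Borel equivalence relation $E$, there is a Borel $\N$-valued map $\kappa$ on the nonempty finite subsets of $E$-classes such that $\kappa(U) \ne \kappa(V)$ whenever $U \ne V$ and $U \cap V \ne \emptyset$.
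\end{fact}

\begin{fact}[{Jackson--Kechris--Louveau \cite[3.3]{JKL}}]
\label{fact:JKL}
Let $E, E'$ be countable Borel equivalence relations.
Suppose there is a \defn{Borel reduction} of $E$ to $E'$, i.e., a Borel map $f$ with $x \mathrel{E} y \iff f(x) \mathrel{E'} f(y)$.
If $E'$ is Borel treeable, then so is $E$.
\end{fact}

\subsection{The space of transversals}
\label{sec:transversals}

From now on, fix $X,E,F$ as in Theorem~\ref{intro:main} and a treeing $T$ of $F$.
Also fix Borel linear orders on $X$ and on the standard Borel space of finite subsets of $X$.
In particular, $T$ is linearly ordered.

For an $E$-class $C$, let $P_C$ consist of the sets $p \subseteq C$ that meet each $F$-class $A \subseteq C$ in exactly one point $p_A$.
We identify $P_C$ with the finite product $\prod_{A \in C/F} A$.
The union $P := \bigcup_C P_C$ is a Borel set of finite subsets of $X$, and the sets $P_C$ are the classes of a countable Borel equivalence relation $\widetilde{E}$ on $P$.

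For $p,q \in P_C$, put
\[
D(p,q) := \bigcup_{A \in C/F} [p_A,q_A] \subseteq T.
\]
This set is finite, is empty exactly when $p = q$, and satisfies
\begin{equation}
\label{eq:D}
D(p,r) = D(p,q) \sd D(q,r).
\end{equation}

By Fact~\ref{fact:LN}, there are Borel maps $\lambda_n : X \to P$ with $\{\lambda_n(x) : n \in \N\} = P_{[x]_E}$ for all $x$.
The map $\lambda := \lambda_0$ is a Borel reduction of $E$ to $\widetilde{E}$, so our task is to find a treeing of $\widetilde{E}$.

\section{A two-step coloring of the edges}
\label{sec:coloring}

Through $\lambda$, each edge of $T$ divides its whole $E$-class into two sides.

\begin{definition}
An edge $e \in T$ \defn{cuts} a pair $x,y$ of $E$-related points if $e \in D(\lambda(x),\lambda(y))$.
\end{definition}

In particular, one edge of $T$ may cut another.
Each pair is cut by only finitely many edges, but a single edge may cut infinitely many edges.
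We deal with this by two applications of the following form of Fact~\ref{fact:KM}.

\begin{lemma}
\label{lem:color}
Let $e \mapsto N(e)$ be a Borel map assigning to each $e \in T$ a finite set of edges of $T$ in the same $E$-class as $e$.
Then there is a Borel coloring $T \to \N$ in which distinct edges $e,f$ with $N(e) \cap N(f) \ne \emptyset$ have different colors.
\end{lemma}

\begin{proof}
Let $U(e) := e \cup \bigcup N(e) \subseteq X$.
Color $e$ by $\kappa(U(e))$ together with the positions of the endpoints of $e$ in the increasing enumeration of $U(e)$.
This uses countably many colors.
If $e,f$ have the same color and $N(e)$ meets $N(f)$, then $U(e) = U(f)$, and so $e = f$.
\end{proof}

We well-order $\N^2$ lexicographically, comparing first coordinates first.

\begin{proposition}
\label{prop:coloring}
There is a Borel coloring $c : T \to \N^2$ with the following property.
Suppose $e \in T$ cuts the edges $a,b \in T$, where possibly $a = b$, and $c(a), c(b) \le c(e)$.
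Then no edge of color $c(e)$ other than $e$ cuts a pair of points of $a \cup b$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:color} to the map $xy \mapsto D(\lambda(x),\lambda(y))$, and call the resulting coloring $c_0$.
Each $e \in T$ cuts at most one edge of each $c_0$-color.
Hence
\[
S(e) := \bigcup \{a \in T : e \text{ cuts } a \text{ and } c_0(a) \le c_0(e)\}
\]
is a finite subset of the $E$-class of $e$, and so
\[
N(e) := \{e\} \cup \{f \in T : f \text{ cuts a pair of points of } S(e)\}
\]
is also finite.
Apply Lemma~\ref{lem:color} to this map $N$ to get a coloring $c_1$, and put $c := (c_0,c_1)$.

If $e,a,b$ are as in the statement, then $a \cup b \subseteq S(e)$.
So an edge $f \ne e$ that cuts a pair of points of $a \cup b$ lies in $N(e) \cap N(f)$, and thus $c_1(f) \ne c_1(e)$.
\end{proof}

From now on, ``color'' refers to this coloring $c$.

\section{The forest of cells in a block}
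\label{sec:forest}

\begin{definition}
Let $\alpha \in \N^2$.
Two points $p,q \in P_C$ lie in the same \defn{$\alpha$-block} if all edges in $D(p,q)$ have color $\le \alpha$.
They lie in the same \defn{$\alpha$-cell} if all these edges have color $< \alpha$.
Both are equivalence relations, by \eqref{eq:D}.
\end{definition}

Throughout this section we fix $\alpha$ and an $\alpha$-block $B \subseteq P_C$, and ``cell'' means an $\alpha$-cell contained in $B$.
For cells $u,v$, put
\[
\delta(u,v) := \{e \in D(p,q) : c(e) = \alpha\}, \qquad \text{where } p \in u,\ q \in v.
\]
By \eqref{eq:D}, this finite set does not depend on $p$ and $q$, and
\begin{equation}
\label{eq:delta}
\delta(u,w) = \delta(u,v) \sd \delta(v,w), \qquad\quad \delta(u,v) = \emptyset \iff u = v.
\end{equation}

The block $B$ is a product $\prod_{A \in C/F} B_A$, where the subtree $B_A \subseteq A$ is a component of the forest of edges of color $\le \alpha$.
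We call the finitely many trees $B_A$ the \defn{factors} of $B$.
Let $\pi : P_C \to B$ be the nearest point projection in each coordinate.
For $x \in C$, let $\varphi(x)$ be the cell containing $\pi(\lambda(x))$.
Since $D(\pi(p),\pi(q)) \subseteq D(p,q)$, for all $x,y \in C$ we have that
\begin{equation}
\label{eq:cuts}
\text{every edge in $\delta(\varphi(x),\varphi(y))$ has color $\alpha$ and cuts the pair $x,y$.}
\end{equation}

\begin{definition}
Let $\tau_B$ be the graph whose vertices are all the cells, and whose edges are the sets $\{\varphi(x),\varphi(y)\}$, where $xy$ is an edge of a factor of $B$ and $\varphi(x) \ne \varphi(y)$.

Each factor is connected, so $\varphi$ maps it into a single component of $\tau_B$.
The components arising in this way are called \defn{principal}.
There is at least one principal component, and there are only finitely many.
\end{definition}

The next lemma is the only place where we use the special property of $c$.

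\begin{lemma}
\label{lem:labels}
For each edge $uv$ of $\tau_B$, the set $\delta(u,v)$ has exactly one element, called the \defn{label} of $uv$.
Distinct edges of $\tau_B$ have distinct labels.
\end{lemma}

\begin{proof}
Let $u = \varphi(x)$ and $v = \varphi(y)$, where $xy$ is an edge of a factor, and take any $e \in \delta(u,v)$.
By \eqref{eq:cuts}, $e$ cuts $xy$, and $c(xy) \le \alpha = c(e)$.
Proposition~\ref{prop:coloring} with $a = b = xy$, together with \eqref{eq:cuts}, gives $\delta(u,v) = \{e\}$.

Suppose an edge $x'y'$ of some factor also yields an edge of $\tau_B$ with label $e$, and let $w$ be either $\varphi(x')$ or $\varphi(y')$.
Proposition~\ref{prop:coloring} with $a = xy$ and $b = x'y'$ likewise gives $\delta(u,w) \subseteq \{e\}$.
By \eqref{eq:delta}, we have $w = u$ if $\delta(u,w) = \emptyset$, and $w = v$ if $\delta(u,w) = \{e\}$.
Hence $\{\varphi(x'),\varphi(y')\} = \{u,v\}$.
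\end{proof}

For distinct components $\sigma,\sigma'$ of $\tau_B$, a \defn{closest pair} is a pair $(u,v) \in \sigma \times \sigma'$ for which $|\delta(u,v)|$ is as small as possible.

\begin{lemma}
\label{lem:closest}
The graph $\tau_B$ is a forest, and any two distinct components $\sigma,\sigma'$ of it have only finitely many closest pairs.
\end{lemma}

\begin{proof}
By \eqref{eq:delta} and Lemma~\ref{lem:labels}, if a walk in $\tau_B$ from $u$ to $v$ repeats no edge, then $\delta(u,v)$ is the set of its labels.
Since $\delta(u,u) = \emptyset$, there are no cycles.

Fix $u_0 \in \sigma$ and $v_0 \in \sigma'$, and let $(u,v)$ be a closest pair with $u \ne u_0$.
Let $u'u$ be the last edge of the path in $\tau_B$ from $u_0$ to $u$, and let $e$ be its label.
Then:
\begin{itemize}
\item $e \in \delta(u_0,u)$;
\item $e \notin \delta(u,v)$, since otherwise $\delta(u',v) = \delta(u,v) \setminus \{e\}$ would be smaller;
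\item $e \notin \delta(v,v_0)$, since that set consists of labels of edges of $\sigma'$.
\end{itemize}
So $e \in \delta(u_0,v_0)$ by \eqref{eq:delta}.
Thus the first entry of a closest pair is either $u_0$ or an endpoint of one of the finitely many edges with label in $\delta(u_0,v_0)$.
By symmetry, there are also only finitely many possible second entries.
\end{proof}

\begin{example}
Suppose $B$ has two factors, each containing exactly one edge of color $\alpha$.
The cells are then the four corners of a square, and $\tau_B$ consists of at most one horizontal side and at most one vertical side.
If it has one of each, then the remaining corner is a component by itself, and it forms a closest pair with each of its two neighbors in the square.
\end{example}

\section{Treeing the cells of each block}
\label{sec:blocks}

We now extend each forest $\tau_B$ to a tree, and realize the edges of this tree by pairs of points of $P$.
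In general one cannot select a point from every cell in a Borel way, but one can do so once an edge of $T$ is given.
For an edge $e \in T$ in an $E$-class $C$ and a nonempty set $U \subseteq P_C$, put
\[
\pick(e,U) := \lambda_n(\min e), \quad \text{where $n$ is least such that } \lambda_n(\min e) \in U.
\]
Lemmas~\ref{lem:labels} and~\ref{lem:closest} supply the edges $e$ that we need.

\begin{proposition}
\label{prop:blocks}
For each $\alpha \in \N^2$ there is a Borel graph $G_\alpha$ on $P$ such that:
\begin{enumerate}
\item[(a)] each edge of $G_\alpha$ lies within an $\alpha$-block;
\item[(b)] for each $\alpha$-block $B$, replacing points by their $\alpha$-cells maps the edges of $G_\alpha$ in $B$ bijectively onto the edges of a tree on the set of $\alpha$-cells in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be an $\alpha$-block.
For a component $\sigma$ of $\tau_B$, let $W(\sigma) \subseteq T$ be the union of the sets $\delta(u,v)$, over all principal components $\sigma' \ne \sigma$ and all closest pairs $(u,v) \in \sigma \times \sigma'$.
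By Lemma~\ref{lem:closest}, $W(\sigma)$ is finite.
It is nonempty unless $\sigma$ is the only principal component.
Whenever it is nonempty, put
\[
e_\sigma := \min W(\sigma), \qquad p_\sigma := \pick\bigl(e_\sigma, \textstyle\bigcup \sigma\bigr).
\]
If there is only one principal component, call it the \emph{root} $\rho$.
Otherwise, let the root $\rho$ be the principal component with the least $p_\rho$.
The edges of $G_\alpha$ in $B$ are:
\begin{itemize}
\item $\{\pick(e,u), \pick(e,v)\}$, for each edge $uv$ of $\tau_B$, where $e$ is its label;
\item $\{p_\sigma, \pick(e_\sigma, \bigcup \rho)\}$, for each component $\sigma \ne \rho$ of $\tau_B$.
\end{itemize}
On cells, these give the forest $\tau_B$ together with exactly one edge from each non-root component to the root.
This is a tree, so (a) and (b) hold.

For Borelness, represent a block, a cell or a component by any point of $P$ lying in it.
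Consider in turn the following conditions on $p,q \in P$, $x \in X$ and $e \in T$, where $\varphi$ and $\tau_B$ refer to the $\alpha$-block $B$ of $p$, and $\sigma$ is the component containing the cell of $p$:
``$q \in \varphi(x)$'';
``the cells of $p,q$ form an edge of $\tau_B$ with label $e$'';
``$q \in \bigcup\sigma$'';
``$\sigma$ is principal'';
``$e \in W(\sigma)$'';
``$q = p_\sigma$'';
``$\sigma$ is the root'';
``$\{p,q\} \in G_\alpha$''.
Each is defined from the preceding ones, the Borel maps $D,c,\lambda_n$ and the fixed linear orders.
The quantifiers involved range only over $\N$ and over finite tuples of points, edges and transversals of a single $E$-class.
So each condition is Borel by Fact~\ref{fact:LN}.
\end{proof}

\section{Treeing the finite index extension}
\label{sec:main}

\begin{theorem}
\label{thm:main}
The graph $G := \bigcup_{\alpha \in \N^2} G_\alpha$ is a treeing of $\widetilde{E}$.
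Consequently, $E$ is Borel treeable.
\end{theorem}

\begin{proof}
The graph $G$ is Borel, and each of its edges lies within an $\widetilde{E}$-class.

We show by induction on $\alpha$ that any two points of an $\alpha$-block are connected in $G$.
Two distinct points $p,q$ of an $\alpha$-cell lie in a common $\beta$-block, where $\beta < \alpha$ is the largest color in the finite set $D(p,q)$.
So they are connected by the induction hypothesis.
By Proposition~\ref{prop:blocks}(b), the edges of $G_\alpha$ then connect all the cells of an $\alpha$-block.
This completes the induction.
Any two $\widetilde{E}$-related points lie in a common $\alpha$-block for some $\alpha$, so the components of $G$ are the $\widetilde{E}$-classes.

Suppose $G$ contains a cycle, and let $\alpha$ be least such that the cycle is contained in $\bigcup_{\beta \le \alpha} G_\beta$.
By Proposition~\ref{prop:blocks}(a), the cycle lies in one $\alpha$-block $B$, and each of its edges outside $G_\alpha$ lies within an $\alpha$-cell.
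Its edges in $G_\alpha$, of which there is at least one, therefore give a closed walk with no repeated edge in the tree on the $\alpha$-cells of $B$.
This is impossible, so $G$ is acyclic.

Finally, $\lambda$ is a Borel reduction of $E$ to $\widetilde{E}$, so $E$ is Borel treeable by Fact~\ref{fact:JKL}.
\end{proof}

\begin{remark}
Finite index was used in two places.
In \S\ref{sec:transversals} it makes the transversals and the sets $D(p,q)$ finite, and in \S\ref{sec:forest} it makes the number of principal components finite.
Neither use requires a bound on the index, or any restriction on the degrees of $T$.
\end{remark}

\end{document}
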